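\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\SOut}{SOut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\gen}[1]{\langle #1\rangle}
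\title{Infinitely many Nielsen classes of every size in mapping class groups and free-group automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a criterion for constructing Nielsen-inequivalent generating
$k$-tuples for all $k\ge3$, where the commutator invariant of pairs is no
longer available. Generation is recovered from a single word, and a folding
argument shows that this word occurs in no primitive element. We apply the
criterion to $\Mod(\Sigma_g)$ and $\Sp_{2g}(\Z)$, $g\ge2$, and to
$\Aut(F_n)$, $\SAut(F_n)$, $\Out(F_n)$, $\SOut(F_n)$, $\SL_n(\Z)$ and
$\GL_n(\Z)$, $n\ge3$. Together with Yang's theorem on pairs, this shows that
each of these groups has infinitely many Nielsen classes, and infinitely
many T-systems, of generating $k$-tuples for every $k\ge2$. No tuple in the
classes constructed has a proper generating subtuple.
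\end{abstract}

\section{Introduction}\label{sec:intro}
Generating $k$-tuples of a group $G$ correspond to epimorphisms $F_k\to G$.
Their orbits under $\Aut(F_k)$ are the \emph{Nielsen classes}, and their
orbits under $\Aut(F_k)\times\Aut(G)$ are the \emph{T-systems}. A Nielsen
class is \emph{irredundant} if none of its tuples has a proper generating
subtuple. Equivalently, its epimorphisms kill no primitive element of $F_k$.

\begin{maintheorem}\label{thm:main}
Let $G$ be one of the following groups:
\begin{enumerate}
\item $\Mod(\Sigma_g)$ or $\Sp_{2g}(\Z)$, with $g\ge2$;
\item $\Aut(F_n)$, $\SAut(F_n)$, $\Out(F_n)$, $\SOut(F_n)$, $\SL_n(\Z)$ or
$\GL_n(\Z)$, with $n\ge3$.
\end{enumerate}
For every $k\ge2$, the group $G$ has countably infinitely many irredundant
Nielsen classes of generating $k$-tuples, and they lie in infinitely many
T-systems.
\end{maintheorem}

Here $\Mod(\Sigma_g)$ is the mapping class group of the closed oriented
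surface of genus $g$, and $\SAut(F_n)$, $\SOut(F_n)$ are the preimages of
$\SL_n(\Z)$. None of these groups is cyclic, so the theorem covers every
$k$ for which generating $k$-tuples exist.

Infinitude of Nielsen classes for $k=2$ is the main theorem of Yang
\cite{Yang}, and we use it for that value of $k$. It extends results of
Hirose and Monden for $g\ge8$ \cite{HM} and of Kapovich for $n\ge8$
\cite{Kapovich}. T-systems of pairs in mapping class groups are also treated
in \cite{HM,Yang}. All three papers distinguish pairs by their commutators.
Adding trivial entries to the known pairs does not settle the case $k\ge3$.
Each of Kapovich's families collapses to one class after a single
stabilization \cite[Theorem~C]{Kapovich}, and so does each of Yang's, since
its pairs share a coordinate. We know of no earlier infinitude result for
$k\ge3$ in mapping class groups or automorphism groups of free groups.

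Our method descends from Minsky's primitive-stable representations
\cite{Minsky}. There Whitehead's lemma shows that certain \emph{blocking}
words occur in no cyclically reduced primitive element, so ping-pong is
needed only for the remaining words. Minsky and Moriah applied this idea to
lattices in $\mathrm{PSL}_2(\mathbb C)$ \cite{MiMo}; for higher-rank Lie
groups see \cite{KK,CV}. We prove a blocking lemma for a proper quotient of
$F_k$ by adapting the folding proof of Whitehead's lemma due to Heusener and
Weidmann \cite{HeW}; see also \cite{Lyman}. From \cite{Kapovich,Yang} we take
the idea of recovering generators from a word that does not depend on the
parameter. In our construction that word is the blocking word.

The criterion applies to two kinds of action of $G$. Each has its own
\emph{ends}, \emph{contracting sequences}, and conjugacy-invariant length
$\ell:G\to[0,\infty)$.
\begin{itemize}
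\item[(L)] A homomorphism $\rho:G\to\GL(W)/\{\pm1\}$ is given, where $W$ is a
finite-dimensional real vector space and all determinants are $\pm1$. Fix
$0<d<\dim W$. An end is a pair $(P,Q)$ of subspaces with
$\dim P=\operatorname{codim}Q=d$. Ends $(P,Q)$, $(P',Q')$ are
\emph{transverse} if $P\cap Q'=P'\cap Q=0$. A sequence $x_t$ is contracting
with ends $x^\pm=(P^\pm,Q^\pm)$ if $\rho(x_t^{\pm1})$, divided by its norm,
converges up to sign to an operator with image $P^\pm$ and kernel $Q^\mp$.
The length is the logarithm of the spectral radius.
\item[(H)] $G$ acts isometrically on a hyperbolic geodesic space with base
point $o$. Ends are boundary points, and distinct ends are transverse. A
sequence is contracting with ends $x^\pm$ if $x_t^{\pm1}o\to x^\pm$. The
length is the stable translation length.
\end{itemize}
A set of transverse pairs is \emph{uniformly transverse} if it is finite, in
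case (L), or has bounded Gromov products, in case (H). A subgroup is
\emph{bounded} if it has finite image, respectively bounded orbits.

\begin{maintheorem}[Blocking criterion]\label{thm:criterion}
Let $K=\gen u\times\gen{u'}$ be a subgroup of $G$ isomorphic to $(\Z/2)^2$ or
$\Z^2$, and put $w=uu'^{-1}$.
\begin{enumerate}
\item If $VuV^{-1}=u'$, $rwr^{-1}=u^{\pm1}$ and $h\in\gen{K,huh^{-1}}$, then
\[
\gen{u,\ V,\ hV^{-1}uVr}=\gen{K,h,r,V}.
\]
\item Let $G$ have an action of type (L) or (H) in which $K$ is bounded, and
let $V_t,C_t,S_t$ be contracting sequences with
\[
V_tuV_t^{-1}=u',\qquad C_twC_t^{-1}=u,\qquad \gen{u,V_t,S_t}=G.
\]
Assign subgroups to their six ends as follows:
\[
\begin{array}{c|ccc}
\xi&V^-,\ C^+&V^+&C^-,\ S^-,\ S^+\\ \hline
K_\xi&\gen u&\gen{u'}&\gen w
\end{array}
\]
Suppose that the ends are in \emph{general position}: the pairs
$(\xi,\kappa\eta)$, with $\xi,\eta$ among the six symbols and $\kappa\in K$,
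form a uniformly transverse set after omitting those in which $\xi,\eta$ are
the same symbol and $\kappa\in K_\xi$. Then $G$ has infinitely many
irredundant Nielsen classes of generating $k$-tuples for every $k\ge3$.
\end{enumerate}
\end{maintheorem}

The hypotheses do not involve $k$. We prove the criterion in
Section~\ref{sec:criterion}. Sections~\ref{sec:surface}, \ref{sec:free}
and~\ref{sec:symplectic} verify it for surfaces, free groups and symplectic
groups.

\medskip\noindent\textbf{Conventions.}
Maps are composed from right to left, and $[x,y]=xyx^{-1}y^{-1}$. The symbol
$T_c$ denotes a Dehn twist or a symplectic transvection. If the powers $q^t$
are contracting, their ends are written $q^\pm$. If $x_t$ has ends
$(x^+,x^-)$, then $x_t^{-1}$ has ends $(x^-,x^+)$ and $ax_tb$ has ends
$(ax^+,b^{-1}x^-)$.

\section{The blocking mechanism}\label{sec:criterion}
We treat generation first. Separation takes three steps: a commutator
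cannot be generated by too few elements, it therefore yields a blocking
word, and words that avoid it have large length.

\begin{lemma}[Generation]\label{lem:generation}
Theorem~\ref{thm:criterion}(1) holds. Moreover, if $V_t$ is contracting and
$V^+$ is transverse to $uV^+$, then $S_t=hV_t^{-1}uV_tr$ is contracting, with
$S^+=hV^-$ and $S^-=r^{-1}V^-$.
\end{lemma}
\begin{proof}
Put $S=hV^{-1}uVr$ and $H=\gen{u,V,S}$, so that $K\le H$. The element
$V^{-1}uV$ commutes with $V^{-1}u'V=u$. Hence
\begin{equation}\label{eq:recover}
SwS^{-1}=hu^{\pm1}h^{-1}.
\end{equation}
This gives $h\in H$, and then $r\in H$. The reverse inclusion is clear.

It remains to see that both ends of $V_t^{-1}uV_t$ equal $V^-$. In case (L),
compose the limit operators; transversality says that no rank is lost. In
case (H), transversality gives $d(V_to,u^{\pm1}V_to)\ge2d(o,V_to)-O(1)$. So
the Gromov product of $V_t^{-1}u^{\pm1}V_to$ and $V_t^{-1}o$ tends to
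infinity.
\end{proof}

Fix $k\ge3$ and put $m=k-2$. From now on in this section, $V,C,S$ are
letters. Form the double HNN extension
\[
\Lambda=\gen{K,V,C\mid VuV^{-1}=u',\ CwC^{-1}=u}.
\]
Put $u_j=C^juC^{-j}$ and $v_j=C^jVC^{-j}$. Then $u_{j-1}=[u_j,v_j]$ and
$u_{-1}=w$. Define
\[
\Gamma=\gen{u_{m-1},v_0,\ldots,v_{m-1}}\le\Lambda,\qquad L=\Gamma*\gen S .
\]
The group $\Gamma$ contains $K$ and $V$. The $k$ displayed generators of $L$
define an epimorphism $\theta:F_k\to L$. Let $\F=\F_4$ if $K$ is finite, and
$\F=\Q$ otherwise.

\begin{lemma}[Filling]\label{lem:filling}
There is a homomorphism $\alpha:\Gamma\to\F^{m+1}$ whose image spans and
which kills $w$. If $l\le m$ and $z_1,\ldots,z_l\in\Gamma$ have linearly
independent images under $\alpha$, then $\gen{z_1,\ldots,z_l}$ contains no
$\Gamma$-conjugate of a nontrivial element of $\gen w$.
\end{lemma}
\begin{proof}
The kernel of the $C$-exponent sum on $\Lambda$ is generated by the $u_j,v_j$,
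$j\in\Z$. Its defining relations are $[u_j,v_ju_jv_j^{-1}]=1$ and
$u_{j-1}=[u_j,v_j]$, together with $u_j^2=1$ if $K$ is finite. We let it act
by affine maps on the ring of noncommutative power series
$\F\langle\!\langle X_0,\ldots,X_{m-1}\rangle\!\rangle$. Put $a_j=1-X_j$ for
$0\le j<m$, and let every other $a_j$ be a scalar different from $0,1$.
Determine $d_j$ by $d_{m-1}=1$ and $d_{j-1}=(1-a_j)d_j$. Let $v_j$ act by
left multiplication by $a_j$, and $u_j$ by translation by $d_j$. The
relations hold, and $w$ translates by $X_0X_1\cdots X_{m-1}$.

Write the action of $z\in\Gamma$ as $f\mapsto a(z)f+d(z)$. Let $\alpha(z)$
consist of the constant term of $d(z)$ and the $m$ linear coefficients of
$a(z)$. This homomorphism kills $w$ and sends the generators of $\Gamma$ to a
basis.

Since $\alpha$ is invariant under conjugation, it suffices to rule out
$1\ne w^n\in H=\gen{z_1,\ldots,z_l}$. The group $a(\Gamma)$ is free by
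Magnus's embedding theorem \cite{MKS}. After Nielsen moves we may assume that
$a(z_1),\ldots,a(z_s)$ are free generators of $a(H)$ and $a(z_i)=1$ for
$i>s$. The vectors $\alpha(z_i)$ with $i>s$ lie on one line, so $s\ge l-1$.
If $s=l$, then $a$ is injective on $H$, whereas $a(w^n)=1$.

Thus $s=l-1<m$, and $z_l$ is a translation by a series $b$ with nonzero
constant term. The linear terms of $Y_i=a(z_i)-1$, $i\le s$, are independent.
They span a proper subspace $U$ of the span of the $X_j$. Since $a(w^n)=1$,
the element $w^n$ is a product of $H$-conjugates of $z_l^{\pm1}$. Hence
\[
nX_0\cdots X_{m-1}=f(Y_1,\ldots,Y_s)\,b
\]
for a power series $f$, and $n\ne0$ in $\F$. By independence, the lowest
term of $f(Y_1,\ldots,Y_s)$ is obtained by substituting the linear terms of
the $Y_i$ into the lowest term of $f$. Therefore
$X_0\cdots X_{m-1}\in U^{\otimes m}$. This forces every $X_j$ into $U$, a
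contradiction.
\end{proof}

In a cyclically reduced word
$S^{\varepsilon_1}\gamma_1\cdots S^{\varepsilon_n}\gamma_n$, with
$\varepsilon_i=\pm1$ and $\gamma_i\in\Gamma$, call $\gamma_i$ a \emph{return}
if $\varepsilon_{i+1}=-\varepsilon_i$, with indices modulo $n$. Returns are
nontrivial.

\begin{lemma}[Blocking]\label{lem:blocking}
If a cyclically reduced word $z$ is conjugate to an entry of a generating
$k$-tuple of $L$, then no return of $z$ lies in $\gen w$.
\end{lemma}
\begin{proof}
Assume that $z$ has a return. Then $n\ge2$, and both $S\gamma S^{-1}$ and
$S^{-1}\gamma'S$ occur in the cyclic word for some $\gamma,\gamma'\ne1$.

\emph{Marked graphs.} Consider a finite connected oriented graph in which
each edge $e$ has a label $\gamma_eS\gamma'_e$, with
$\gamma_e,\gamma_e'\in\Gamma$. Each vertex $p$ carries a finite list of
elements of $\Gamma$, generating a subgroup $H_p$. A path may read an element
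of $H_p$ at each visit to $p$. Call the graph \emph{marked} if the labels of
closed paths at one vertex, and hence at every vertex, exhaust $L$, and if
its first Betti number $b_1$ plus the total length of its lists is $k$.

The map $\alpha$ and the $S$-exponent sum give a homomorphism $L\to\F^k$
whose image spans. In a marked graph this span is generated by the list
entries and $b_1$ cycles, so these $k$ vectors form a basis. In particular
the list entries have independent images under $\alpha$, and there are at
most $m+1$ of them in total.

\emph{Folds.} Two changes do not affect which cyclic words can be read. We
may multiply $\gamma_e$ on the left by an element of the group at the origin
of $e$. We may also conjugate the list at a vertex and compensate in the
adjacent ends of the labels.

Suppose that distinct edges $e,f$ have the same origin $p$ and
$\gamma_f\in H_p\gamma_e$. Arrange that $\gamma_f=\gamma_e$. If their termini
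differ, one of them is not $p$; conjugate there to get
$\gamma'_f=\gamma'_e$. Then identify the two edges and their termini,
concatenating the lists. If the termini agree, delete $f$ and add
$\gamma_e'^{-1}\gamma'_f$ to the list at the terminus. Either operation gives
a marked graph with fewer edges, in which the image of a closed path reads
the same cyclic word. Folds at a common terminus are defined symmetrically,
exchanging $S$ and $S^{-1}$.

A marked graph admitting no fold has only one edge. Indeed, its reduced paths
have reduced labels in $\Gamma*\gen S$. So $H_p=\Gamma$ for every $p$, and $S$
is read along a loop. Any other edge at the vertex of this loop would fold
with it.

\emph{The last fold of the path.} Conjugate the tuple so that $z$ is an
entry. Form a wedge of $k$ subdivided circles reading the entries, inserting
$SS^{-1}$ into entries that lie in $\Gamma$. With empty lists this is a marked
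graph. The closed path reading $z$ uses at least two distinct edges. Fold
until one edge remains. Just before the image of the path is first confined
to one edge, it uses exactly two edges $e,f$, and these are folded together.
By symmetry assume that they have a common origin $p$ and
$\gamma_e=\gamma_f$. A return read at the origins of these edges, or by
backtracking along one of them, is conjugate into a vertex group.

Suppose that the termini differ. Then every return is of the kind just
described. A return $S^{-1}\gamma'S$ is read at $p$, so the list at $p$ is
nonempty. One terminus $p'$ differs from $p$. The path must backtrack at
$p'$, so the list at $p'$ is also nonempty. Every list therefore has at most
$m$ entries, and Lemma~\ref{lem:filling} excludes returns in $\gen w$.

Suppose that the termini agree, at $p'$. The fold adds a list entry, so before
it there are at most $m$ entries. Lemma~\ref{lem:filling} again handles the
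returns conjugate into vertex groups. Any other return has the form
$(\gamma'_e\,x\,\gamma_f'^{-1})^{\pm1}$ with $x\in H_{p'}$. Its image
$\pm\bigl(\alpha(x)-\alpha(\gamma_e'^{-1}\gamma'_f)\bigr)$ is nonzero, because
the list entries are independent after the fold. So it is not in $\gen w$.
\end{proof}

Under the hypotheses of Theorem~\ref{thm:criterion}(2), define
$f_t:\Lambda*\gen S\to G$ to be the identity on $K$ and to send $V,C,S$ to
$V_t,C_t,S_t$. Consider cyclic words $s_1\kappa_1\cdots s_n\kappa_n$ with
$n\ge1$, $s_i\in\{V,C,S\}^{\pm1}$ and $\kappa_i\in K$. Call such a word
\emph{admissible} if it contains none of
\[
\begin{gathered}
V\kappa V^{-1},\ C^{-1}\kappa C\quad(\kappa\in\gen u),\qquad
V^{-1}\kappa V\quad(\kappa\in\gen{u'}),\\
C\kappa C^{-1},\ S\kappa S^{-1},\ S^{-1}\kappa S\quad(\kappa\in\gen w).
\end{gathered}
\]

\begin{lemma}[Separation]\label{lem:separation}
There are numbers $M_t\to\infty$ such that $\ell(f_t(z))\ge M_t$ for every
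admissible word $z$.
\end{lemma}
\begin{proof}
Write $s_t=f_t(s)$ for a letter $s$. The excluded subwords correspond exactly
to the pairs omitted in the definition of general position. Hence the pairs
$(s^-,\kappa s'^+)$ arising from subwords $s\kappa s'$ of admissible words are
uniformly transverse.

In case (L), pass to $\bigwedge^dW$, which multiplies $\ell$ by at most $d$.
There $s_t/\|s_t\|$ converges up to sign to a rank-one operator $\Pi_s$, and
$\|s_t\|\to\infty$. For each of the finitely many allowed subwords,
$\Pi_s\kappa\Pi_{s'}\ne0$. Choose $\epsilon>0$ and a narrow cone $\Omega_s$
about the image of each $\Pi_s$, such that
$\|\Pi_s\kappa x\|\ge2\epsilon\|x\|$ for $x\in\Omega_{s'}$ in all these cases.
For large $t$, the map $s_t\kappa$ sends $\Omega_{s'}$ into $\Omega_s$ and
multiplies norms by at least $\epsilon\|s_t\|>1$. Iterating around $z$ bounds
the spectral radius below by $\epsilon\min_s\|s_t\|$.

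In case (H), boundedness of $K$ makes the Gromov product of $\kappa s'_to$
with $\kappa s'^+$ tend to infinity uniformly in $\kappa$. So the products
$(s_t^{-1}o\mid\kappa s'_to)_o$ are uniformly bounded for large $t$. Put
$x_i=f_t(s_1\kappa_1\cdots s_i\kappa_i)o$, repeating $z$ periodically. The
distances $d(x_{i-1},x_i)$ are at least some $D_t\to\infty$, and the products
$(x_{i-1}\mid x_{i+1})_{x_i}$ are uniformly bounded. The local-to-global
estimate for chains in a hyperbolic space \cite[Chapter~5]{GH} gives
$d(x_0,x_i)\ge i(D_t-O(1))$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Only part (2) remains. The map $f_t\theta:F_k\to G$ is onto, since its image
contains $u,V_t,S_t$. Let $p\in F_k$ be primitive. Then $\theta(p)\ne1$,
because $L$ cannot be generated by $k-1$ elements: its image spans $\F^k$.

If $\theta(p)$ is conjugate into $\Gamma$, cyclic reduction in the HNN
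extension $\Lambda$ makes it conjugate to an element of $K$ or to an
admissible word. Otherwise reduce it cyclically in $\Gamma*\gen S$, and write
each $\Gamma$-syllable as a reduced word of $\Lambda$. By
Lemma~\ref{lem:blocking} the result is admissible. Thus $f_t\theta(p)$ is
conjugate to a nontrivial element of $K$ or has length at least $M_t$. For
large $t$ the class of $f_t\theta$ is therefore irredundant.

Every basis of $F_k$ has an element whose image under $\theta$ has nonzero
$S$-exponent sum, and so is not conjugate into $K$. Hence every tuple Nielsen
equivalent to $f_t\theta$ has an entry of length at least $M_t$. A fixed tuple
can have this property for only finitely many $t$.
\end{proof}

\begin{remark}[Generation data]\label{rem:data}
In every application we choose $h,r$ as in Theorem~\ref{thm:criterion}(1), put
$N=\gen{K,h,r}$, and find $v,q$ with
\begin{equation}\label{eq:data}
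vuv^{-1}=u',\qquad G=\gen{N,v},\qquad q\in N,\qquad [q,u]=1.
\end{equation}
We then set $V_t=vq^t$ and $S_t=hV_t^{-1}uV_tr$, so that $\gen{u,V_t,S_t}=G$.
By Lemma~\ref{lem:generation}, general position is to be checked for $C^\pm$
and
\begin{equation}\label{eq:ends}
V^-=q^-,\qquad V^+=vq^+,\qquad S^-=r^{-1}q^-,\qquad S^+=hq^-.
\end{equation}
The condition on $h$ holds whenever $h^3=1$ and $uhu^{-1}=h^{-1}$, since then
$huh^{-1}=h^2u$.
\end{remark}

\section{Mapping class groups}\label{sec:surface}
Here $K$ is a group of multitwists. We use a standard fact about braid
generators.

\begin{lemma}\label{lem:differences}
Let $B=\gen{T_1,\ldots,T_l}$, where $l\ge5$ and $[T_i,T_j]=1$ for
$|i-j|\ge2$. Then $D=\gen{T_iT_j^{-1}:i,j\le l}$ is normal in $B$, and $B/D$
is generated by the image of $T_1$.
\end{lemma}
\begin{proof}
We have $T_1^{\pm1}\in DT_j^{\pm1}$ for every $j$; for $j=2$ use
$T_1^{-1}T_2=(T_4T_1^{-1})(T_2T_4^{-1})$. The elements $T_iT_{i+1}^{-1}$
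generate $D$, and each commutes with some $T_j$. So $T_1$ normalizes $D$.
\end{proof}

Fix $g\ge2$. Let $c_1,\ldots,c_{2g+1}$ be the standard chain on $\Sigma_g$,
and put $T_i=T_{c_i}$. Let $b$ be Humphries's additional curve, which meets
$c_4$ once and misses the rest of the chain; for $g=2$ take $b=c_5$. The
twists $T_b,T_1,\ldots,T_{2g}$ generate $\Mod(\Sigma_g)$
\cite[Chapter~4]{FM}. Define
\begin{equation}\label{eq:surface-data}
\begin{gathered}
u=T_3T_5^{-1},\qquad u'=T_1T_5^{-1},\qquad w=T_3T_1^{-1},\qquad
y=T_2T_5^{-1},\\
h=uy,\qquad r=(T_1\cdots T_{2g+1})^2,\qquad v=T_2T_1T_3T_2T_5^{-4}\,T_b .
\end{gathered}
\end{equation}
Let $Y_u,Y_{u'},Y_w,Y_y$ be the complements of the two curves appearing in
$u,u',w,y$, respectively. These subsurfaces are connected.

\begin{lemma}[Generation]\label{lem:surface-generation}
These elements satisfy the algebraic conditions of Remark~\ref{rem:data},
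for some $q$ that restricts to a pseudo-Anosov map of $Y_u$.
\end{lemma}
\begin{proof}
Recall that $T_aT_{a'}(a)=a'$ when $a,a'$ meet once. It follows that $h$ and
$v$ fix $c_5$, that $h(c_3)=c_2$ and $v(c_3)=c_1$, and that $r(c_i)=c_{i+2}$
for $i\le2g-1$. Hence $huh^{-1}=y$, $vuv^{-1}=u'$ and $rwr^{-1}=u^{-1}$. In
particular $h\in\gen{K,huh^{-1}}$.

Let $B=\gen{T_1,\ldots,T_{2g+1}}$. The group $N$ contains $T_1T_3^{-1}$,
$T_2T_3^{-1}$ and their conjugates by powers of $r$. So it contains the
subgroup $D$ of Lemma~\ref{lem:differences}. Since $r\in T_1^{4g+2}D$, the
index of $N$ in $B$ is finite.

Present $\Sigma_g$ as a double cover of the sphere, branched at $2g+2$ points,
with each $c_i$ covering an arc. The $T_i$ lift the half twists that generate
the mapping class group of the marked sphere \cite[Section~9.4]{FM}. The
subsurface $Y_u$ covers the complement of two arcs, a sphere with $2g\ge4$
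punctures and marked points. A pseudo-Anosov map of this complement lifts to
an element of $B$ that is pseudo-Anosov on $Y_u$. Some power $q$ lies in $N$
and fixes $c_3,c_5$, so it commutes with $u$.

Finally $v\in DT_b$, so $T_b\in\gen{N,v}$. The element $T_b\cdot T_4T_1^{-1}$
of this group takes $b$ to $c_4$. The group therefore contains $T_4$, hence
every $T_i$, and equals $\Mod(\Sigma_g)$.
\end{proof}

Let $\mathbf Y$ be the $\Mod(\Sigma_g)$-orbit of $Y_u$. Its members are the
complements of pairs of curves. Any two of them overlap: each has a boundary
curve that meets the other essentially. Their curve graphs $\cC(Y)$ are
isometric and hyperbolic, and pseudo-Anosov maps act on them loxodromically
\cite{MM1}. Subsurface projections among overlapping subsurfaces satisfy the
axioms (P0)--(P2) of \cite{BBF}, by \cite[Lemmas~2.3 and~6.2]{MM2} and
Behrstock's inequality \cite{Behrstock}.

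By \cite[Theorems~A and~B]{BBF}, the group $\Mod(\Sigma_g)$ therefore acts on
a hyperbolic geodesic space $X$ with the following properties. The graphs
$\cC(Y)$, $Y\in\mathbf Y$, are embedded in $X$ equivariantly, isometrically
and totally geodesically. The nearest-point projection of one to another has
uniformly bounded diameter. We use this action of type (H). The group $K$ is
bounded, since $u$ fixes $\cC(Y_u)$ pointwise and $u'$ fixes $\cC(Y_{u'})$
pointwise.

\begin{lemma}[Separation]\label{lem:surface-separation}
Let $a,a'\in\{u,u',w,y\}$, $\xi\in\partial\cC(Y_a)$ and
$\eta\in\partial\cC(Y_{a'})$. The pairs $(\xi,\kappa\eta)$ with $\kappa\in K$
and $\kappa\eta\ne\xi$ are uniformly transverse. The stabilizer of $\xi$ in
$K$ is $\gen a$ if $a\ne y$, and is trivial if $a=y$.
\end{lemma}
\begin{proof}
Consider first those $\kappa$ with $\kappa Y_{a'}\ne Y_a$. The two curve
graphs pass within a uniformly bounded distance of $o$. A large Gromov product
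$(\xi\mid\kappa\eta)_o$ would give long geodesics in them that stay close to
each other. The bound on projections excludes this.

The group $K$ consists of the $T_1^iT_3^jT_5^l$ with $i+j+l=0$. It preserves
$Y_u,Y_{u'},Y_w$. Every nontrivial element moves $Y_y$, as one sees from the
homology class of $c_2$. It remains to treat $a=a'\ne y$. Then $K$ acts on
$\cC(Y_a)$ through $K/\gen a\cong\Z$, by powers of the twist about the one
curve $e\in\{c_1,c_3,c_5\}$ in the interior of $Y_a$.

We use the bounded geodesic image theorem \cite[Theorem~3.1]{MM2}: a geodesic
of $\cC(Y_a)$ whose vertices all cross $e$ has uniformly bounded projection to
the annulus about $e$. Choose curves $x_i\to\xi$ and $x'_i\to\eta$. By that
theorem, tails of both sequences have bounded annular projections. For large
$|n|$, the projections of $x_i$ and $T_e^nx'_j$ are then far apart. So a
geodesic between them passes within distance one of $e$. Hence the pairs
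$(\xi,T_e^n\eta)$ with $|n|$ large are uniformly transverse, and only finitely
many $n$ remain. Taking $\eta=\xi$ shows that no nonzero power of $T_e$ fixes
$\xi$.
\end{proof}

\begin{proposition}\label{prop:surface}
For every $g\ge2$, the hypotheses of Theorem~\ref{thm:criterion}(2) hold in
$\Mod(\Sigma_g)$.
\end{proposition}
\begin{proof}
The ends $V^-,V^+,S^-,S^+$ of \eqref{eq:ends} belong to $Y_u,Y_{u'},Y_w,Y_y$,
respectively. By change of coordinates, choose $r_1$ taking $(c_3,c_1)$ to
$(c_3,c_5)$, so that $r_1wr_1^{-1}=u$. Choose a pseudo-Anosov map $q_1$
supported on $Y_u$ with no end in common with $q$. Put
\[
C_t=q^jq_1^tq^{-j}r_1,\qquad C^+=q^jq_1^+,\qquad C^-=r_1^{-1}q^jq_1^- .
\]
As $j\to\infty$, these two ends run through distinct points converging to
$q^+$ and $r_1^{-1}q^+$. By Lemma~\ref{lem:surface-separation}, the orbits
$KV^-$ and $KS^-$ do not accumulate at those points. For a fixed large $j$ the
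six ends therefore lie in distinct $K$-orbits. The same lemma now gives
general position.
\end{proof}

\section{Free-group automorphisms and their quotients}\label{sec:free}
Let $R_{ij}$ and $L_{ij}$ multiply the basis element $a_i$ by $a_j$ on the
right and on the left. For $n\ge3$ these maps generate $\SAut(F_n)$
\cite{Gersten}. As in \cite{Yang}, a parameter $\delta\in\{0,1\}$ lets us treat
$G_{n,0}=\SAut(F_n)$ and $G_{n,1}=\Aut(F_n)$ together.

We use the action of type (L) on $W=H_1(F_n;\R)$, with $d=1$. The group $K$
will be $(\Z/2)^2$, and each of its three nontrivial characters will occur
exactly once in $W$. For $1\ne a\in K$, let $W_a$ be the plane on which $a$
acts as $-1$. An \emph{$a$-end} is an end $(\R x,\R x+\Fix(a))$ with
$0\ne x\in W_a$. The next lemma reduces general position to a test at one end.

\begin{lemma}\label{lem:test}
Let $K$ be as above, with $rwr^{-1}=u$ and $vuv^{-1}=u'$. Assume:
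\begin{enumerate}
\item[(a)] $N$ contains a subgroup $Z$ that commutes with $u$, acts trivially
on $\Fix(u)$, and acts on $W_u$ as a finite-index subgroup of $\SL_2(\Z)$;
\item[(b)] there is a $u$-end $\xi$ such that $\xi$ and $r^{-1}\xi$ are
$K$-invariant, and $h\xi$ is transverse to $\xi$, $r^{-1}\xi$, $uh\xi$,
$u'h\xi$ and at least one $u'$-end.
\end{enumerate}
Then there are $q,q'\in Z$, hyperbolic on $W_u$, for which the ends
\eqref{eq:ends} and the ends of $C_t=q'^tr$ are in general position.
\end{lemma}
\begin{proof}
The ends of a hyperbolic element of $Z$ are $u$-ends, and the pairs so obtained
are dense among all pairs of $u$-ends. General position is an open condition.
So we may choose $q^\pm,q'^\pm$ as arbitrary $u$-ends.

Distinct $a$-ends are transverse. If $a\ne a'$, an $a$-end and an $a'$-end are
transverse provided that neither is $K$-invariant. Indeed, in terms of the
three eigenvectors of $K$, their lines are spanned by $s_1\chi_1+s_2\chi_2$ and
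$s_2'\chi_2+s_3'\chi_3$, with all coefficients nonzero. Thus the five ends
other than $S^+$ satisfy the required conditions if none is $K$-invariant and
their $K$-orbits are distinct.

Choose $q^-$ close to $\xi$ and different from it. Then $q^-$ and $r^{-1}q^-$
are not $K$-invariant. By (b), the end $S^+=hq^-$ is transverse to their
$K$-translates, to $uS^+$ and $u'S^+$, and to some $u'$-end. An end transverse
to one $a$-end is transverse to all but at most two, since both conditions are
linear in $x$. It remains to choose $q^+,q'^+,q'^-$, each outside a finite set.
\end{proof}

\subsection{Ranks at least four}
Let $n\ge4$. Regard $F_n$ as the subgroup of $F(e_0,\ldots,e_n)$ generated by
all $e_ie_j^{-1}$, with basis $a_i=e_ie_0^{-1}$. Permutations of the $e_i$ act
on $F_n$, and those fixing $e_0$ permute the basis. The space $W$ consists of
the vectors in $\R^{n+1}$ with coordinate sum zero, and the determinant of a
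permutation is its sign. Let $A_4$ be the alternating group on $\{1,2,3,4\}$.
Define
\[
\begin{gathered}
u=(1\,2)(3\,4),\qquad u'=(1\,3)(2\,4),\qquad h=(3\,4\,0),\qquad
\pi=(1\,2)^\varepsilon(0\,5\,6\cdots n),\\
\tau:\ e_1\mapsto e_3e_4^{-1}e_1,\quad e_2\mapsto e_4e_3^{-1}e_2,\qquad
\sigma=R_{13}R_{24}.
\end{gathered}
\]
Here $\tau$ fixes the other $e_i$, the long cycle is trivial if $n=4$, and
$\varepsilon$ is chosen to give $\pi$ the sign $(-1)^\delta$. All of
$\pi,\tau,\sigma$ commute with $u$. Choose $r_0,v_0\in A_4$ with
$r_0wr_0^{-1}=u$ and $v_0uv_0^{-1}=u'$, and put
\[
r=\tau r_0,\qquad v=v_0\pi\sigma .
\]

\begin{lemma}[Generation]\label{lem:large-generation}
We have $h\in\gen{K,huh^{-1}}$, $\tau\in N$ and $\gen{N,v}=G_{n,\delta}$.
\end{lemma}
\begin{proof}
The $3$-cycle $h$ is inverted by $u$. The group $\gen{K,h}$ is the alternating
group on $\{0,\ldots,4\}$, since its order is divisible by $3$, $4$ and $5$.
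So $N$ contains $A_4$ and $\tau$. It also contains
\[
X=h\tau h^{-1}=L_{14}L_{24}^{-1}\qquad\text{and}\qquad X'=L_{34}L_{24}^{-1},
\]
because $X'$ is an $A_4$-conjugate of $X^{-1}$.

Put $H=\gen{N,v}=\gen{N,\pi\sigma}$ and $H'=\pi^{-1}H\pi=\sigma H\sigma^{-1}$.
The first description shows that $A_4\le H'$, since $\pi$ normalizes $A_4$. The
second shows that $H'$ contains $\sigma X'\sigma^{-1}$ and
$\sigma X\sigma^{-1}=X$. Hence $H'$ contains $X'$ and
\[
[\sigma,X']=[R_{13},L_{34}]=R_{14}^{-1}.
\]
Conjugating by $A_4$ gives all $R_{ij}$ with $i,j\le4$. Thus $\sigma\in H'$,
so $H'=H$ and $\pi\in H$.

The conjugates of $h$ by powers of $\pi$, together with $A_4$, generate all
even permutations. Therefore $H$ contains every $R_{ij}$. It also contains
\[
s=(1\,2)(0\,4)\prod_{i\ne4}R_{i4}^{-1},
\]
which exchanges $a_1,a_2$, inverts $a_4$, and fixes the other basis elements.
Since $sR_{43}s^{-1}=L_{43}^{-1}$, it contains every $L_{ij}$. So
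$H\ge\SAut(F_n)$, and the sign of $\pi$ determines $H$.
\end{proof}

\begin{lemma}[Separation]\label{lem:large-separation}
Conditions (a) and (b) of Lemma~\ref{lem:test} hold.
\end{lemma}
\begin{proof}
The plane $W_u$ has basis $A=e_1-e_2$, $B=e_3-e_4$. The map $\tau$ fixes $B$ and
$\Fix(u)$ and sends $A$ to $A+2B$, while $u'$ exchanges $A,B$. So
$Z=\gen{\tau,u'\tau u'}$ satisfies (a).

The eigenvectors $\chi_1,\chi_2,\chi_3$ for the nontrivial characters of $K$
have entries $\pm1$ in positions $1,2,3,4$ and zeros elsewhere. The
$K$-invariant $a$-ends are of the form $(\R\chi_i,\chi_j^\perp)$, and there
are two for each $a$. Let $\xi$ be the $u$-end of the eigenvector $A+B$. Since
$\tau^{-1}(A+B)=A-B$ is also an eigenvector, both $\xi$ and $r^{-1}\xi$ are
$K$-invariant.

Each $h\chi_i$ has entries $\pm1$ in positions $0,1,2,4$. Its support shares
exactly three positions with that of $\chi_j$, and exactly three with that of
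$\kappa h\chi_j$ for $1\ne\kappa\in K$. All the corresponding inner products
are odd, hence nonzero. This proves (b).
\end{proof}

\subsection{Rank three}\label{subsec:rank3}
Describe an automorphism of $F_3=F(a,b,c)$ by its images of $(a,b,c)$. Define
\[
\begin{gathered}
u=(b,a,c^{-1}),\qquad u'=(a^{-1},b^{-1},acb^{-1}),\qquad
w=(b^{-1},a^{-1},bc^{-1}a^{-1}),\\
h=(c,a^{-1},b^{-1}),\qquad \mu=(a,b^{-1},c^{-1}a^{-1}),\qquad r=\mu^{-1},\qquad
v=(ac,cb^{-1},a^{1-2\delta}).
\end{gathered}
\]
Substitution shows that $u,u'$ are commuting involutions with product $w$, that
$\mu u\mu^{-1}=w$ and $vuv^{-1}=u'$, and that $h$ has order three and is
inverted by $u$. The three involutions have trace $-1$ on $W$. The determinant
of $v$ is $(-1)^\delta$, and the other determinants are $1$.

\begin{lemma}[Generation]\label{lem:rank3-generation}
We have $N=\SAut(F_3)$, and hence $\gen{N,v}=G_{3,\delta}$.
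\end{lemma}
\begin{proof}
Put $y=huh^{-1}=(c^{-1},b^{-1},a^{-1})$. The elements
\[
\mu^2=(a,b,aca^{-1}),\qquad y\mu^2y=(c^{-1}ac,b,c),\qquad \mu y=(ac,b,a^{-1})
\]
of $N$ fix $b$ and preserve $F(a,c)$. The first two generate the inner
automorphisms of $F(a,c)$. The cube of the third acts as $-I$ on its
abelianization. Since $\Out(F_2)=\GL_2(\Z)$, it follows that
$(a^{-1},b,c^{-1})\in N$. This element, $u$ and $h$ generate all signed
permutations of determinant one. Thus $N$ contains
$\mu\circ(a,b^{-1},c^{-1})=(a,b,ac)$. Its conjugates by those signed
permutations include every $R_{ij}$ and $L_{ij}$.
\end{proof}

\begin{lemma}[Separation]\label{lem:rank3-separation}
Conditions (a) and (b) of Lemma~\ref{lem:test} hold.
\end{lemma}
\begin{proof}
In additive notation, $W_u$ has basis $A=a-b$ and $c$, and $\Fix(u)=\R(a+b)$.
The automorphisms $(ac,bc^{-1},c)$ and $(a,b,acb^{-1})$ lie in $N$, commute
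with $u$, and fix $a+b$. They send $(A,c)$ to $(A+2c,c)$ and $(A,c+A)$. This
proves (a).

Take $\xi=(\R(a-b),\gen{a,b})$. Then
\[
r^{-1}\xi=(\R(a+b),\gen{a,b}),\qquad h\xi=(\R(a+c),\gen{a,c}).
\]
Both $\xi$ and $r^{-1}\xi$ are $K$-invariant and transverse to $h\xi$. The
involutions $u,u'$ send $a+c$ to $\pm(b-c)\notin\gen{a,c}$, so $uh\xi$ and
$u'h\xi$ are transverse to $h\xi$. Finally $\Fix(u')=\R(a-b+2c)$, and the
$u'$-end $(\R b,\gen{b,a+2c})$ is transverse to $h\xi$.
\end{proof}

\begin{proposition}\label{prop:free}
For every $n\ge3$, the hypotheses of Theorem~\ref{thm:criterion}(2) hold in
each of the six groups in Theorem~\ref{thm:main}(2).
\end{proposition}
\begin{proof}
For $G_{n,\delta}$, combine the preceding four lemmas with
Lemma~\ref{lem:test} and Remark~\ref{rem:data}. The other four groups are
quotients of these through which the homology action factors, and $K$ acts
faithfully on homology. All the hypotheses therefore pass to them.
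\end{proof}

\section{Symplectic groups}\label{sec:symplectic}
The action in Section~\ref{sec:surface} does not factor through homology, so
the symplectic groups need their own data. Let $e_i,f_i$ be a symplectic basis
with $\omega(e_i,f_i)=1$, and put $T_x(z)=z+\omega(x,z)x$. The transvections
along the vectors $e_i$, $f_i$, $e_i-e_{i+1}$ generate $\Sp_{2g}(\Z)$, being the
images of Lickorish's twists \cite[Chapters~4 and~6]{FM}. We use the action of
type (L) on $\R^{2g}$ with $d=2$. An isotropic plane $P$ gives the end
$(P,P^\perp)$.

\subsection{Genera at least three}
Let $g\ge3$. Embed $\SL_3(\Z)$ by its standard action on
$U=\gen{e_1,e_2,e_3}$, the dual action on $U^*=\gen{f_1,f_2,f_3}$, and the
trivial action on the remaining summand $U'$. For $\omega(x,y)=0$ put
\[
E(x,y)(z)=z+\omega(x,z)y+\omega(y,z)x .
\]
Then $E(x,y)=E(y,x)$ is symplectic, and
\begin{equation}\label{eq:eichler}
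E(x,y)E(x,y')=E(x,y+y')\,T_x^{\omega(y,y')}.
\end{equation}
Let $x_0=e_1+e_2+f_1+f_2$. If $g=3$, put $\zeta=T_{x_0}$. If $g\ge4$, put
$\zeta=\psi E(f_4,x_0)$. Here $\psi$ fixes $U\oplus U^*$, sends $(e_j,f_j)$ to
$(e_{j+1},f_{j+1})$ for $4\le j<g$, and sends $(e_g,f_g)$ to
$(f_4,-e_4-f_4)$.

\begin{lemma}[Generation]\label{lem:sp-generation}
The group $H=\gen{\SL_3(\Z),\zeta}$ is $\Sp_{2g}(\Z)$.
\end{lemma}
\begin{proof}
The set $\Omega=\{x:T_x\in H\}$ is $H$-invariant. We show that it contains all
$e_i$, $f_i$, $e_i-e_{i+1}$.

Let $g=3$. Say that $p+\varphi$ has \emph{type} $\varphi(p)$ if $p\in U$ and
$\varphi\in U^*$ are both primitive. For a prime $l$, the vectors of type $l$
form one $\SL_3(\Z)$-orbit. Indeed, move $p$ to $e_1$. The last two coordinates
of $\varphi$ are then nonzero as a vector modulo $l$, and the stabilizer of
$e_1$ acts on them by $\SL_2(\Z)$ and by translations in $l\Z^2$.

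Since $x_0$ has type $2$, the vectors $x=e_1+2f_1+f_2$ and $x'=e_2+2f_2+f_3$
lie in $\Omega$. Each of
\[
T_x(x')=x'-x,\qquad T_x^{-1}(e_2)=e_2+x,\qquad T_x(f_1)=f_1+x
\]
has type $3$, and the first lies in $\Omega$. Hence $e_2,f_1\in\Omega$. So
$\Omega$ contains all primitive vectors of $U$ and of $U^*$.

Let $g\ge4$. There are elementary matrices $\gamma\in\SL_3(\Z)$ with
$\gamma x_0=x_0+e_3$ and with $\gamma x_0=x_0+f_3$. By \eqref{eq:eichler}, the
commutators $[\zeta^{-1},\gamma]$ are $E(f_4,e_3)$ and $E(f_4,f_3)$. Thus
$E(f_4,x)\in H$ for every primitive $x$ in $U$ or $U^*$. Applying
\eqref{eq:eichler} again gives $T_{f_4}^2\in H$, and then $E(f_4,x_0)\in H$,
since $\omega(e_1+e_2,f_1+f_2)=2$. Therefore $\psi\in H$.

Conjugation by powers of $\psi$ now gives $E(x,e_j)$, $E(x,f_j)$ and
$E(x,-e_j-f_j)$ for every $j\ge4$. Their product is $T_x$. So $x\in\Omega$,
and $E(x,z)\in H$ for all $z\in U'$. For primitive $z\in U'$, choose $z'\in U'$
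with $\omega(z',z)=1$. Then
\[
E(f_3,-z)e_3=e_3+z=E(e_3,z')z,
\]
so $e_3+z$ and $z$ lie in $\Omega$.
\end{proof}

\begin{proposition}\label{prop:sp}
For every $g\ge3$, the hypotheses of Theorem~\ref{thm:criterion}(2) hold in
$\Sp_{2g}(\Z)$.
\end{proposition}
\begin{proof}
Take the homology images of the rank-three data with $\delta=0$, including
$q,q'$, and identify $(a,b,c)$ with $(e_1,e_2,e_3)$. Then $N=\SL_3(\Z)$. Since
$u$ fixes $x_0$ and $U'$, the element $\zeta$ commutes with $u$ and fixes its
$(-1)$-eigenspace pointwise. Replace $v$ by $v\zeta$.
Lemma~\ref{lem:sp-generation} gives \eqref{eq:data}.

To an end $(\R x,\ker\varphi)$ of $\R^3$ with $\varphi(x)=0$, associate the
isotropic plane $\gen{x,\varphi}$. This assignment is equivariant. It preserves
transversality, which on both sides means $\varphi(x')\varphi'(x)\ne0$. It
takes the ends of $q,q'$ on $\R^3$ to their ends on $\R^{2g}$. Finally $\zeta$
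fixes $q^+$, so replacing $v$ has not changed $V^+$. General position is
therefore inherited from rank three.
\end{proof}

\subsection{Genus two}
Let $\varpi=e^{2\pi i/3}$ and $\mathcal O=\Z[\varpi]$. For
$x,y\in\mathcal O^2$, let $\omega(x,y)$ be the coefficient of $\varpi$ in
$\det(x,y)$, with respect to the basis $1,\varpi$. A symplectic basis is
\[
e_1=(\varpi^2,0),\qquad f_1=(0,\varpi^2),\qquad e_2=(-\varpi,0),\qquad
f_2=(0,\varpi).
\]
Thus $\SL_2(\mathcal O)\le\Sp_4(\Z)$. Let $T_1,\ldots,T_6$ be the transvections
along
\[
(\varpi^2,0),\quad(0,\varpi^2),\quad(1,0),\quad(0,\varpi),\quad(\varpi,0),
\quad(0,1).
\]
Those not adjacent modulo $6$ commute, and $T_1,\ldots,T_5$ are the standard
generators. Put $\zeta=T_1T_2T_1$ and
\[
u=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
h=\begin{pmatrix}\varpi&0\\0&\varpi^2\end{pmatrix},\quad
r=\begin{pmatrix}\varpi&-1\\0&\varpi^2\end{pmatrix},\quad
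u'=rur^{-1}=\begin{pmatrix}-\varpi^2&\varpi\\\varpi&\varpi^2\end{pmatrix}.
\]
We have $uu'=-u'u=-r^{-1}ur$. So in $G=\Sp_4(\Z)/\{\pm1\}$ the group $K$ is
$(\Z/2)^2$, and $rwr^{-1}=u$. The element $h$ has order three and is inverted by
$u$. Conjugation by $h$ sends $T_i$ to $T_{i+2}$, and conjugation by $u$ sends
$T_i$ to $T_{3-i}$. The element $\zeta$ acts as $u^{-1}$ on $\gen{e_1,f_1}$ and
trivially on $\gen{e_2,f_2}$, so it commutes with $u$.

\begin{lemma}[Generation]\label{lem:sp4-generation}
We have $N=\SL_2(\mathcal O)/\{\pm1\}$ and $\gen{N,\zeta}=G$.
\end{lemma}
\begin{proof}
The matrix $h^{-1}r$ and its conjugates by powers of $h$ generate the upper
unitriangular group. With $u$ they generate $\SL_2(\mathcal O)$, since
$\mathcal O$ is Euclidean. In particular $N$ contains
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)=T_1T_5^{-1}$, and so
every $T_iT_j^{-1}$ with $i\equiv j\pmod2$.

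Now $\zeta=(T_1T_5^{-1})\,T_2T_5^2\,(T_1T_5^{-1})$. Hence $\gen{N,\zeta}$
contains $T_2T_5^2$, as well as its conjugate $T_5T_2^2$ by $h^2u$. It therefore
contains $T_2T_5^{-1}$ and $T_5^3$, and thus the normal subgroup $D$ of
Lemma~\ref{lem:differences}. The cyclic group $G/D$ is a quotient of
$H_1(\Mod(\Sigma_2);\Z)=\Z/10$ \cite[Section~5.1]{FM}, so $T_5^3$ generates it.
\end{proof}

\begin{proposition}\label{prop:sp4}
The hypotheses of Theorem~\ref{thm:criterion}(2) hold in $\Sp_4(\Z)/\{\pm1\}$.
\end{proposition}
\begin{proof}
Put $q=2I+\sqrt{-3}\,u\in\SL_2(\mathcal O)$. Its eigenvalues are $2\pm\sqrt3$,
and its ends $q^\pm$ are the two complex eigenlines of $u$ in
$\R^4=\mathbb C^2$. Complex lines are Lagrangian planes, and distinct ones are
transverse.

First consider the four ends $q^-$, $r^{-1}q^-$, $hq^-$ and $rq^{\pm}$, for
either choice of sign. They are eigenlines of $u$, $w$, $y=huh^{-1}$ and $u'$.
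The eigenlines of a conjugate of $u$ in $N$ are Galois conjugate over
$\Q(\varpi)$, so distinct conjugates in $N$ have no common eigenline. For
$1\ne a\in K$, the elements of $K\setminus\gen a$ exchange the eigenlines of
$a$. Moreover $\tr(yu)=1$ and $\tr(yu')=\varpi^2-1$ are different from
$0,\pm2$, so $y$ commutes in $N$ with neither $u$ nor $u'$. These four ends
therefore satisfy the conditions required of $V^-,S^-,S^+,V^+$.

The $u$-invariant real planes are the lines of the complex structure defined
by $u$. Hence distinct $u$-invariant Lagrangian planes are transverse, and
$q^jP\to q^+$ for every such plane $P\ne q^-$. For an integer $j$, put
\[
v=rq^j\zeta,\qquad C_t=q^j(T_3T_6)^tq^{-j}r .
\]
Lemma~\ref{lem:sp4-generation} gives \eqref{eq:data}. The element $T_3T_6$
commutes with $u$. Both of its ends are the rational plane
$P=\R^2\subset\mathbb C^2$, which differs from $q^\pm$. As $j\to\infty$,
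\[
V^+=rq^j\zeta q^+\to rq^{+}\text{ or }rq^-,\qquad
C^+=q^jP\to q^+,\qquad C^-=r^{-1}q^jP\to r^{-1}q^+ .
\]
The end $C^+$ is transverse to both members of $KV^-=\{q^\pm\}$, since the three
planes are distinct and $u$-invariant. In the same way $C^-$ is transverse to
both members of $KS^-=\{r^{-1}q^\pm\}$. Every other required pair converges to a
pair shown to be transverse in the preceding paragraph. A large $j$ gives
general position.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\ge3$, apply Theorem~\ref{thm:criterion} with
Propositions~\ref{prop:surface}, \ref{prop:free}, \ref{prop:sp}
and~\ref{prop:sp4}. A subgroup of $\Sp_4(\Z)$ that maps onto
$\Sp_4(\Z)/\{\pm1\}$ contains $(\pm u)^2=-1$. So arbitrary lifts of the tuples
from Proposition~\ref{prop:sp4} generate $\Sp_4(\Z)$, and they remain
inequivalent and irredundant. For $k=2$, each group has infinitely many Nielsen
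classes by \cite{Yang}. These are irredundant because the groups are not cyclic.
The groups are countable, and so are their sets of classes.

For T-systems we use the argument given in \cite{Yang} for pairs in mapping
class groups. An inner automorphism of $G$ lifts to an inner automorphism of
$F_k$, so a T-system contains at most $|\Out(G)|$ Nielsen classes. The group
$\Out(G)$ is finite in every case. See \cite{McCarthy} for mapping class groups
and \cite{HR,Reiner} for the arithmetic groups. For $n\ge3$, every automorphism
of a finite-index subgroup of $\Aut(F_n)$ or $\Out(F_n)$ is conjugation by an
element of the ambient group \cite{BW,HoW}, which covers the remaining cases.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Behrstock} J.~Behrstock, \emph{Asymptotic geometry of the mapping class
group and Teichm\"uller space}, Geom. Topol. 10 (2006), 1523--1578.
\bibitem{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara, \emph{Constructing group
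actions on quasi-trees and applications to mapping class groups}, Publ. Math.
IH\'ES 122 (2015), 1--64.
\bibitem{BW} M.~R.~Bridson and R.~D.~Wade, \emph{Commensurations of $\Aut(F_N)$
and its Torelli subgroup}, arXiv:2306.13437.
\bibitem{CV} T.~Cohen and I.~Vigdorovich, \emph{On the maximal size of
irredundant generating sets in Lie groups and algebraic groups},
arXiv:2603.09640.
\bibitem{FM} B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups},
Princeton University Press, 2012.
\bibitem{Gersten} S.~M.~Gersten, \emph{A presentation for the special
automorphism group of a free group}, J. Pure Appl. Algebra 33 (1984), 269--279.
\bibitem{GH} \'E.~Ghys and P.~de~la~Harpe (eds.), \emph{Sur les groupes
hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.
\bibitem{HeW} M.~Heusener and R.~Weidmann, \emph{A remark on Whitehead's
cut-vertex lemma}, J. Group Theory 22 (2019), 15--21.
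\bibitem{HM} S.~Hirose and N.~Monden, \emph{On Nielsen equivalence classes of
two-elements generators of mapping class groups}, arXiv:2505.07284.
\bibitem{HoW} C.~Horbez and R.~D.~Wade, \emph{Commensurations of subgroups of
$\Out(F_N)$}, arXiv:1901.07433.
\bibitem{HR} L.~K.~Hua and I.~Reiner, \emph{Automorphisms of the unimodular
group}, Trans. Amer. Math. Soc. 71 (1951), 331--348.
\bibitem{Kapovich} I.~Kapovich, \emph{Nielsen classes in outer automorphism
groups of free groups}, arXiv:2608.12201.
\bibitem{KK} I.~Kim and S.~Kim, \emph{Primitive stable representations in higher
rank semisimple Lie groups}, arXiv:1504.08056.
\bibitem{Lyman} R.~A.~Lyman, \emph{On Whitehead's cut vertex lemma},
arXiv:2205.06071.
\bibitem{MKS} W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial Group
Theory}, Interscience, 1966.
\bibitem{MM1} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves I:
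Hyperbolicity}, Invent. Math. 138 (1999), 103--149.
\bibitem{MM2} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves II:
Hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.
\bibitem{McCarthy} J.~D.~McCarthy, \emph{Automorphisms of surface mapping class
groups. A recent theorem of N.~Ivanov}, Invent. Math. 84 (1986), 49--71.
\bibitem{Minsky} Y.~Minsky, \emph{On dynamics of $\Out(F_n)$ on
$\mathrm{PSL}_2(\mathbb C)$ characters}, Israel J. Math. 193 (2013), 47--70.
\bibitem{MiMo} Y.~Minsky and Y.~Moriah, \emph{Discrete primitive-stable
representations with large rank surplus}, arXiv:1009.6212.
\bibitem{Reiner} I.~Reiner, \emph{Automorphisms of the symplectic modular group},
Trans. Amer. Math. Soc. 80 (1955), 35--50.
\bibitem{Yang} W.~Yang, \emph{Infinitely many Nielsen classes in mapping class
groups and free-group automorphism groups}, arXiv:2610.08857.
\end{thebibliography}
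\end{document}
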